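\documentclass{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\cont{\mathfrak{c}}
\newcommand\emcee{\mathfrak{m}_c}
\newcommand\Nstar{\N^*}
\newcommand\Pom{\mathcal{P}(\N)}
\newcommand\fin{\mathit{fin}}
\newcommand\Pomfin{\Pom/\fin}
\newcommand\calA{\mathcal{A}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\calF{\mathcal{F}}
\newcommand\cf{\operatorname{cf}}
\newcommand\dom{\operatorname{dom}}
\newcommand\Fn{\operatorname{Fn}}
\newcommand\RO{\operatorname{RO}}
\newcommand\dwn[1]{#1^\downarrow}
\newcommand\card[1]{\lvert#1\rvert}
\newcommand\gen[1]{\langle#1\rangle}
\newcommand\restr{\mathbin{\upharpoonright}}
\newcommand\CH{\mathsf{CH}}
\newcommand\ZFC{\mathsf{ZFC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
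\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\renewcommand\theclaim{\arabic{claim}}
\newenvironment{subproof}
  {\begin{proof}\renewcommand\qedsymbol{$\triangle$}}{\end{proof}}
\numberwithin{equation}{section}

\begin{document}

\title[Parovi\v{c}enko-type characterizations]
      {Parovi\v{c}enko-type characterizations\\
       for every value of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dow and Hart, building on work of Stepr\=ans, proved that there is only one
Cohen-Parovi\v{c}enko algebra of cardinality~$\cont$ when $\cont\le\aleph_2$.
We place Parovi\v{c}enko's theorem and theirs at levels $0$ and~$1$ of a scale
of uniqueness theorems and determine, in~$\ZFC$, the exact range of each.
The properties at level~$n$ single out one Boolean algebra if
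$\cont\le\aleph_{n+1}$; otherwise they are shared by $2^\cont$ pairwise
non-isomorphic rigid algebras.
We also describe $\Pomfin$ in terms of Cohen algebras after uncountably many
Cohen reals are added to an arbitrary model, and we show that a single Cohen
real always adds a nontrivial automorphism of~$\Pomfin$.
\end{abstract}


\maketitle

\section*{Introduction}

A back-and-forth construction between two Boolean algebras can be continued as
long as each new element cuts the subalgebra built so far in a countable way,
and the other algebra is rich enough to copy that cut.
Under the Continuum Hypothesis the first requirement costs nothing, because
the subalgebras can be kept countable.
The outcome is Parovi\v{c}enko's characterization of~$\Pomfin$ \cite{Par},
which van Douwen and van Mill \cite{vDvM} showed to be equivalent to~$\CH$.

Stepr\=ans \cite{St} found that both requirements can still be met in the
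$\aleph_2$-Cohen model.
Dow and Hart \cite{DH} turned them into the definition of a
\emph{Cohen-Parovi\v{c}enko} algebra and obtained the following theorem
\cite[Theorem~5.5]{DH}: if $\cont\le\aleph_2$ then any two such algebras of
cardinality~$\cont$ are isomorphic.
They found no counterpart for larger~$\cont$ and asked what happens when
$\cont=\aleph_3$.

The best answer so far is due to Avil\'es and Brech \cite{AB}; see \cite{AR}
for a recent account.
They proved that if $\cont$~is regular then exactly one Cohen-Parovi\v{c}enko
algebra of cardinality~$\cont$ is tightly $\sigma$-filtered.
By a theorem of Geschke \cite{Ge} that algebra is not~$\Pomfin$ when
$\cont>\aleph_2$, so in the $\aleph_3$-Cohen model there are at least two
Cohen-Parovi\v{c}enko algebras of cardinality~$\cont$.
This argument needs $\Pomfin$ to be Cohen-Parovi\v{c}enko.
It does not decide whether uniqueness can hold in some other model of
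$\cont>\aleph_2$, it does not count the algebras, and it leaves
singular~$\cont$ aside.

We settle these matters and find the counterpart of the theorem of Dow and Hart
for each~$\aleph_n$.
Their definition asks for a cub of subalgebras that are cut countably by all
elements.
Ask instead that any $n$ members of the cub \emph{together} generate such a
subalgebra, keep the richness condition $\emcee(B)=\card B=\cont$, and call the
resulting algebras \emph{$n$-Parovi\v{c}enko}.
Our main result, Theorem~\ref{thm.main}, is the following $\ZFC$ dichotomy.
\begin{quote}
\emph{If $\cont\le\aleph_{n+1}$ then there is exactly one $n$-Parovi\v{c}enko
algebra.
If $\cont>\aleph_{n+1}$ then there are $2^\cont$ pairwise non-isomorphic rigid
ones.}
\end{quote}
The uniqueness statement is Parovi\v{c}enko's theorem for $n=0$ and the theorem
of Dow and Hart for $n=1$.
In particular the number of Cohen-Parovi\v{c}enko algebras of
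cardinality~$\cont$ jumps from~$1$ to~$2^\cont$ as soon as $\cont$
exceeds~$\aleph_2$, whether $\cont$~is regular or not.
At the top of the scale, $n=\infty$, we obtain the theorem of Avil\'es and
Brech without the assumption of regularity.

Several ingredients have a history.
The uniqueness proof ends with the back-and-forth argument of~\cite{AB}, which
rests on Geschke's additive skeletons; the induction that leads up to it is of
the kind introduced by Davies~\cite{Da}.
For relatively complete subalgebras and projectivity a parallel scale, with
examples that separate its levels, is due to Milovich~\cite{Mi}, whose paper
also features hypergraph spaces.
Coding stationary sets by ladders, and obtaining rigidity by planting different
invariants below different elements, are familiar devices of non-structure
theory; see \cite{GS,Sh}.
What is needed here is an invariant that $n$~subalgebras cannot detect, that
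survives the addition of all the elements required for $\emcee(B)=\cont$, and
that can be planted in $\cont$~places however large $\cont$~may be.

Although Stepr\=ans' properties no longer determine $\Pomfin$ in large Cohen
models, some of their applications survive.
After $\kappa>\aleph_0$ Cohen reals are added to any model of~$\ZFC$, the
algebra $\Pomfin$ is the only quotient of a Cohen algebra of weight at
most~$\kappa$ by a countably generated proper dense ideal
(Theorem~\ref{thm.quotients}).
The same short argument gives $2^\kappa$ nontrivial automorphisms of~$\Pomfin$,
for every infinite~$\kappa$ (Theorem~\ref{thm.autos}).
Nontrivial automorphisms were found in the $\aleph_2$-Cohen model by Shelah and
Stepr\=ans~\cite{SS}.
The preprint~\cite{BD} of Brian and Dow treats larger~$\kappa$, assuming~$\CH$
in the ground model and, from~$\aleph_\omega$ on, the existence of sage Davies
trees.
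Our description of~$\Pomfin$ is an external one: we do not obtain a
characterization of this particular algebra by internal properties when
$\cont>\aleph_2$.

Section~\ref{sec.scale} contains the new definition, the statement of the main
theorem and the first step of its proof.
Section~\ref{sec.systems} sets up a way of presenting algebras that we use for
existence and uniqueness in Section~\ref{sec.unique} and for the rigid examples
in Section~\ref{sec.rigid}.
Section~\ref{sec.cohen}, on Cohen extensions, can be read on its own.

\section{Preliminaries}

\subsection{Boolean algebras}

We write $b'$ for the complement of~$b$ and $\gen C$ for the subalgebra
generated by~$C$.
The principal ideal $\dwn b=\{a\in B:a\le b\}$ is denoted $B\restr b$ when it
is regarded as a Boolean algebra.
The formula $S\perp T$ means that $s\wedge t=0$ for all $s\in S$ and $t\in T$.
An algebra is \emph{rigid} if the identity is its only automorphism.

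A subalgebra $A$ of~$B$ is \emph{$\aleph_0$-ideal} if for every $b\in B$ the
ideal $\dwn b\cap A$ of~$A$ is countably generated.
The following is well known.

\begin{lemma}\label{lemma.basic}
The union of an increasing $\omega$-sequence of $\aleph_0$-ideal subalgebras
is $\aleph_0$-ideal.
If $A$~is $\aleph_0$-ideal and $C$~is countable then $\gen{A\cup C}$ is
$\aleph_0$-ideal.
\end{lemma}

\begin{proof}
The first statement is clear and reduces the second to the case $C=\{c\}$.
There we use that $(a_0\wedge c)\vee(a_1\wedge c')\le b$ if and only if
$a_0\le b\vee c'$ and $a_1\le b\vee c$.
\end{proof}

We call $B$ \emph{tight} if it is generated by a transfinite sequence each of
whose initial segments generates an $\aleph_0$-ideal subalgebra of~$B$.
These are the tightly $\sigma$-filtered algebras of \cite{Ko,Ge}.

\subsection{Cohen-Parovi\v{c}enko algebras}

These definitions come from~\cite{DH}.
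A \emph{$\kappa$-cub} in~$B$ is a family of subalgebras of
cardinality~$\kappa$ that is cofinal in~$[B]^\kappa$ and contains the unions of
its chains of length at most~$\kappa$ and of uncountable cofinality.

The cardinal $\emcee(B)$ is the least size of a subset~$A$ of~$B$ for which the
following fails: whenever $S,T\subseteq A$ are countable and $S\perp T$, there
is $b\in B$ such that for all $a\in A$
\begin{itemize}
\item $a\le b$ if and only if $a$ is below a finite join of members of~$S$, and
\item $a\le b'$ if and only if $a$ is below a finite join of members of~$T$.
\end{itemize}
As in~\cite{AB} we omit the demand that $b\notin A$.
For a subalgebra~$A$ it is automatic unless finitely many members of $S\cup T$
have join~$1$, in which case it cannot be met.
Taking $A=B$ and $S=T=\emptyset$ shows that $\emcee(B)\le\card B$.

The algebra $B$ is \emph{Cohen-Parovi\v{c}enko} if $\emcee(B)=\cont$ and for
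each regular $\kappa<\card B$ it has a $\kappa$-cub of $\aleph_0$-ideal
subalgebras.

\subsection{Elementary substructures}

Let $\theta$ be a large regular cardinal.
We shall use two standard facts.
If $M\prec H(\theta)$ and $\omega_k\subseteq M$ then every element of~$M$ of
cardinality at most~$\aleph_k$ is a subset of~$M$.
If $\Delta\subseteq\omega_{k+1}$ is stationary then every element
of~$H(\theta)$ belongs to some $M\prec H(\theta)$ of cardinality~$\aleph_k$
for which $M\cap\omega_{k+1}$ is an ordinal in~$\Delta$.

\section{A scale of properties}\label{sec.scale}

\subsection{The main theorem}

Two $\aleph_0$-ideal subalgebras need not generate an $\aleph_0$-ideal
subalgebra, and this suggests the following definition.

\begin{definition}
Let $n\in\omega\cup\{\infty\}$.
An uncountable Boolean algebra~$B$ is \emph{$n$-fold ideal} if it has an
$\aleph_1$-cub~$\calA$ such that $\gen{\bigcup\calF}$ is $\aleph_0$-ideal for
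every subfamily~$\calF$ of~$\calA$ with at most~$n$ members; for $n=\infty$ all
subfamilies are allowed.
If in addition $\card B=\emcee(B)=\cont$ then $B$~is
\emph{$n$-Parovi\v{c}enko}.
\end{definition}

Being $0$-fold ideal is no restriction, and $1$-fold ideal is what is called
$(\aleph_1,\aleph_0)$-ideal in~\cite{DH}.
So if $\cont\le\aleph_2$ then the $1$-Parovi\v{c}enko algebras are precisely
the Cohen-Parovi\v{c}enko algebras of cardinality~$\cont$.

\begin{theorem}\label{thm.main}
Let $n\in\omega$.
\begin{enumerate}
\item Up to isomorphism there is exactly one $\infty$-Parovi\v{c}enko algebra.
\item If $\cont\le\aleph_{n+1}$ then it is the only $n$-Parovi\v{c}enko algebra.
\item If $\cont>\aleph_{n+1}$ then there are $2^\cont$ pairwise non-isomorphic
      rigid $n$-Parovi\v{c}enko algebras.
      If $n\ge1$ they can be taken to be Cohen-Parovi\v{c}enko.
\end{enumerate}
\end{theorem}

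There are no more than $2^\cont$ algebras of cardinality~$\cont$, so the case
$n=1$ gives an exact count.

\begin{corollary}
The number of isomorphism types of Cohen-Parovi\v{c}enko algebras of
cardinality~$\cont$ is $1$ if $\cont\le\aleph_2$ and $2^\cont$ otherwise.\qed
\end{corollary}

The case $n=0$ shows that if $\CH$ fails then there are $2^\cont$ different
rigid spaces with the properties by which Parovi\v{c}enko
characterized~$\Nstar$.

\subsection{Tightness}

The bound on~$\cont$ in part~(2) is used only in the next proposition.
In its proof each step down from~$\aleph_{k+1}$ to~$\aleph_k$ uses up one of
the $n$~subalgebras at our disposal.

\begin{proposition}\label{prop.tight}
If $B$ is $\infty$-fold ideal, or $n$-fold ideal and of cardinality at
most~$\aleph_{n+1}$, then $B$~is tight.
\end{proposition}

\begin{proof}
Let $\calA$ be a witnessing cub.
In the first case well-order~$\calA$, list each member in type~$\omega_1$,
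concatenate the lists and apply Lemma~\ref{lemma.basic}.

Now let $n$ be finite.
A family is \emph{$\sigma$-directed} if each of its countable subfamilies has
an upper bound in it; $\calA$~is such a family.
Call a subalgebra \emph{plain} if it is the union of a $\sigma$-directed
subfamily of~$\calA$, and \emph{good} if it is the union of an increasing
$\omega$-sequence of plain subalgebras.
Here and below increasing sequences need not increase strictly.

\begin{claim}\label{claim.good}
Any $j\le n$ good subalgebras generate an $\aleph_0$-ideal subalgebra.
\end{claim}

\begin{subproof}
By Lemma~\ref{lemma.basic} it suffices to consider plain subalgebras
$\bigcup\calD^i$ $(i<j)$.
Let $E$ be the algebra that they generate and suppose that $I=\dwn b\cap E$ is
not countably generated.
We choose increasing chains $\langle A^i_\alpha:\alpha<\omega_1\rangle$ in
the~$\calD^i$ and write $E_\alpha=\gen{\bigcup_{i<j}A^i_\alpha}$.
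Since $E_\alpha$~is $\aleph_0$-ideal, the set $I\cap E_\alpha$ does not
generate~$I$.
So we can arrange that $E_{\alpha+1}$ contains an element~$d_\alpha$ of~$I$
that is below no member of $I\cap E_\alpha$.
The union of each chain belongs to~$\calA$, hence
$I\cap\bigcup_\alpha E_\alpha$ has a countable cofinal subset.
That subset lies in some~$E_\alpha$, contrary to the choice of~$d_\alpha$.
\end{subproof}

\begin{claim}\label{claim.directed}
Let $\calD$ be $\sigma$-directed and $1\le k<\omega$.
Every subfamily of~$\calD$ of size at most~$\aleph_k$ is contained in a
$\sigma$-directed subfamily of~$\calD$ of size at most~$\aleph_k$.
\end{claim}

\begin{subproof}
If $k=1$ add an increasing $\omega_1$-chain from~$\calD$ that has a member
above each member of the subfamily.
Given the claim for~$k$, a subfamily of size at most~$\aleph_{k+1}$ can be
covered by an increasing $\omega_{k+1}$-chain of $\sigma$-directed subfamilies
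of size at most~$\aleph_k$.
The union of that chain is $\sigma$-directed.
\end{subproof}

\begin{claim}\label{claim.list}
Let $1\le k\le n+1$, let $E$ be generated by at most $n+1-k$ good subalgebras
and let $\calD\subseteq\calA$ be $\sigma$-directed and of size at
most~$\aleph_k$.
Then $\bigcup\calD$ can be listed, with repetitions allowed, so that every
proper initial segment together with~$E$ generates an $\aleph_0$-ideal
subalgebra.
\end{claim}

\begin{subproof}
For $k=1$ any list of type~$\omega_1$ works, by Claim~\ref{claim.good} and
Lemma~\ref{lemma.basic}.
For $k>1$ use Claim~\ref{claim.directed} to write $\calD$ as the union of an
increasing chain $\langle\calD_\alpha:\alpha<\omega_k\rangle$ of
$\sigma$-directed families of size at most~$\aleph_{k-1}$.
Put $F_\alpha=\bigcup_{\beta<\alpha}\bigcup\calD_\beta$.
This set is empty if $\alpha=0$, good if $\cf\alpha=\omega$, and plain in all
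other cases.
So the inductive hypothesis applies to $\gen{E\cup F_\alpha}$
and~$\calD_\alpha$.
Concatenate the resulting lists.
\end{subproof}

By Claim~\ref{claim.directed} some $\sigma$-directed $\calD\subseteq\calA$ of
size at most~$\aleph_{n+1}$ covers~$B$.
Apply Claim~\ref{claim.list} to it, with $k=n+1$ and $E=\{0,1\}$.
\end{proof}

\section{Systems and their solutions}\label{sec.systems}

\subsection{The algebra of a system}

All our algebras will be clopen algebras of closed subsets of Cantor cubes.
The subsets are defined by two kinds of constraints.

\begin{definition}
A \emph{system} consists of
\begin{itemize}
\item a set $X$, each point of which has an ordinal as its \emph{rank};
\item for each $x\in X$ a countable set~$D_x$ of points of smaller rank and two
      disjoint open subsets $U^0_x$ and~$U^1_x$ of~$2^{D_x}$;
\item a family $\calE$ of nonempty finite subsets of~$X$, the \emph{edges},
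      such that $U^1_x=\emptyset$ whenever $x$~belongs to an edge.
\end{itemize}
A set $Y\subseteq X$ is \emph{hereditary} if $D_x\subseteq Y$ for all $x\in Y$.
A \emph{solution} on a hereditary set~$Y$ is a function $p\in2^Y$ such that
\begin{enumerate}
\item if $x\in Y$ and $p\restr D_x\in U^j_x$ then $p(x)=j$;
\item $p$ has a zero on every edge that is contained in~$Y$.
\end{enumerate}
\end{definition}

Unions of hereditary sets are hereditary, and every set~$Y$ is contained in a
hereditary set of size at most $\card Y+\aleph_0$.
The solutions on~$Y$ form a closed subset~$K_Y$ of~$2^Y$.
The \emph{algebra of the system} is the clopen algebra~$B$ of $K=K_X$.
We put $[x]=\{p\in K:p(x)=1\}$ and $B_Y=\gen{\{[x]:x\in Y\}}$, so that $B=B_X$.

\begin{lemma}\label{lemma.extend}
Every solution on a hereditary set~$Y$ has an extension in~$K$ that is zero at
all $x\notin Y$ with $U^1_x=\emptyset$.
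\end{lemma}

\begin{proof}
Define $p(x)$ for $x\notin Y$ by recursion on the rank, letting $p(x)=1$ if and
only if $p\restr D_x\in U^1_x$.
An edge that is not contained in~$Y$ receives a zero at each of its points
outside~$Y$.
\end{proof}

Thus $K$ is nonempty and for hereditary~$Y$ we may identify $B_Y$ with the
clopen algebra of~$K_Y$.
The next lemma says that only edges that stick out of~$Y$ can prevent $B_Y$
from being $\aleph_0$-ideal.
Write
$$
\calE(Y,Z)=\{e\in\calE: e\subseteq Y\cup Z\text{ and }e\not\subseteq Y\}.
$$

\begin{lemma}\label{lemma.cut}
Let $Y$ and $Z$ be hereditary, with $Z$ countable, and let $c\in B_Y$ and
$z\in B_Z$.
Assume that all but countably many edges in $\calE(Y,Z)$ contain a point
$m\in Y$ such that $[m]\wedge c=0$.
Then the ideal $\{v\in B_Y:v\le c\wedge z'\}$ is countably generated.

In particular, if $\calE(Y,Z)$ is countable for every countable hereditary~$Z$
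then $B_Y$~is $\aleph_0$-ideal.
\end{lemma}

\begin{proof}
Let $\calE_0$ be the countable set of exceptional edges and put
$W=Z\cup\bigcup\calE_0$; this is a countable subset of $Y\cup Z$.
Let $F$ be the compact set of those $q\in2^W$ that have a zero on each member
of~$\calE_0$ and for which $q\restr Z$ is a solution that belongs to~$z$.
Let $F_0$ be the projection of~$F$ into~$2^{W\cap Y}$.

We claim that a solution $p\in K_Y$ that belongs to~$c$ has an extension in~$z$
if and only if $p\restr(W\cap Y)\in F_0$.
Necessity is clear.
For sufficiency take $q\in F$ that agrees with~$p$ on $W\cap Y$.
The function $p\cup q$ has domain $Y\cup Z$ and it satisfies~(1), because $Y$
and~$Z$ are hereditary.
It has a zero on the edges contained in~$Y$ and on those in~$\calE_0$.
Every other edge inside $Y\cup Z$ has a point $m\in Y$ with $[m]\wedge c=0$,
and then $p(m)=0$.
So $p\cup q$ is a solution, and Lemma~\ref{lemma.extend} extends it to a point
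of~$z$.

It follows that our ideal consists of the clopen subsets of~$K_Y$ contained in
$\{p\in c:p\restr(W\cap Y)\notin F_0\}$.
As $W$~is countable this set is a countable union of clopen sets, and by
compactness these generate the ideal.
For the last statement take $c=1$.
\end{proof}

To pass from families of subsets of~$X$ to cubs of subalgebras we use a routine
closure argument.

\begin{lemma}\label{lemma.cub}
Let $f:[X]^{<\aleph_0}\to[X]^{\le\aleph_0}$ and $\aleph_0\le\kappa\le\card B$.
There is a $\kappa$-cub in~$B$, closed under unions of countable chains as
well, whose members are of the form~$B_Y$ with $Y$~closed under~$f$.
\end{lemma}

\begin{proof}
For each $b\in B$ fix a finite set $s(b)$ with $b\in B_{s(b)}$.
For $A\subseteq B$ let $Y(A)$ be the closure of $\bigcup_{b\in A}s(b)$
under~$f$.
The operation $A\mapsto B_{Y(A)}$ enlarges sets, is monotone, preserves
infinite cardinalities and commutes with unions of chains.
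Its fixed points of cardinality~$\kappa$ form the required family.
\end{proof}

\subsection{Systems without edges}

In the absence of edges Lemma~\ref{lemma.cut} shows that $B_Y$ is
$\aleph_0$-ideal for every hereditary~$Y$.
We check that every tight algebra can be presented in this way, which recovers
its additive skeleton from~\cite{Ge}.

\begin{lemma}\label{lemma.lift}
Let $L$ be closed in~$2^Y$ and let $S$ and~$T$ be countable families of clopen
subsets of~$L$ with $S\perp T$.
There are a countable $D\subseteq Y$ and disjoint open sets
$U^0,U^1\subseteq2^D$ such that $\bigcup S=\{p\in L:p\restr D\in U^1\}$ and
$\bigcup T=\{p\in L:p\restr D\in U^0\}$.
\end{lemma}

\begin{proof}
Let $S\cup\{\emptyset\}$ and $T\cup\{\emptyset\}$ consist of the traces on~$L$
of clopen sets $s_k$ and~$t_k$ $(k\in\omega)$ of~$2^Y$ respectively.
The open sets $\bigcup_k\bigl(s_k\setminus\bigcup_{j\le k}t_j\bigr)$ and
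$\bigcup_k\bigl(t_k\setminus\bigcup_{j\le k}s_j\bigr)$ are disjoint, have the
right traces and depend on countably many coordinates.
\end{proof}

\begin{lemma}\label{lemma.represent}
Every tight algebra is isomorphic to the algebra of a system without edges.
\end{lemma}

\begin{proof}
Let $\langle b_\alpha:\alpha<\zeta\rangle$ witness tightness.
For $\alpha\le\zeta$ let $A_\alpha=\gen{\{b_\beta:\beta<\alpha\}}$ and use
these generators to identify the Stone space of~$A_\alpha$ with a closed set
$L_\alpha\subseteq2^\alpha$.
For $\alpha<\zeta$ take countable generating sets $S$ and~$T$ for
$\dwn{b_\alpha}\cap A_\alpha$ and $\dwn{(b_\alpha')}\cap A_\alpha$
respectively.
A point $p\in L_\alpha$ extends to a point of~$L_{\alpha+1}$ with last
value~$0$ exactly when $p\notin\bigcup S$, and to one with last value~$1$
exactly when $p\notin\bigcup T$.
Let Lemma~\ref{lemma.lift} provide $D_\alpha$, $U^0_\alpha$ and~$U^1_\alpha$,
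and give $\alpha$ rank~$\alpha$.
By induction $L_\alpha=K_\alpha$ for all $\alpha\le\zeta$.
\end{proof}

\section{Existence and uniqueness}\label{sec.unique}

\subsection{The standard system}

Let $X=\omega_1\times\cont$, where the rank of a point is its first coordinate.
For $\rho<\omega_1$ there are at most $\cont$ triples $(D,U^0,U^1)$ in which
$D$~is a countable subset of $\rho\times\cont$ and $U^0$ and~$U^1$ are disjoint
open subsets of~$2^D$.
Distribute them over the points of rank~$\rho$ so that each triple is equal to
$(D_x,U^0_x,U^1_x)$ for $\cont$~many such points~$x$.
We call this the \emph{standard system}; its edges are yet to be chosen.

\begin{proposition}\label{prop.mc}
Provide the standard system with any permitted family of edges all of whose
points have successor rank.
Then its algebra~$B$ satisfies $\card B=\emcee(B)=\cont$.
\end{proposition}

\begin{proof}
As $\emcee(B)\le\card B\le\cont$ we need only show that $\emcee(B)\ge\cont$.
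Let $A\subseteq B$ have size less than~$\cont$ and let $S,T\subseteq A$ be
countable with $S\perp T$.
Take a hereditary set~$Y$ of size less than~$\cont$ with $A\subseteq B_Y$ and
apply Lemma~\ref{lemma.lift} to~$K_Y$.
The resulting triple is assigned to some $x\notin Y$ of limit rank.
The set $Y\cup\{x\}$ is hereditary and no edge contains~$x$.
Hence $p\in K_Y$ has an extension in~$[x]'$ if and only if $p\notin\bigcup S$,
and one in~$[x]$ if and only if $p\notin\bigcup T$.
For $a\in B_Y$ this means that $a\le[x]$ is equivalent to
$a\subseteq\bigcup S$, and $a\le[x]'$ to $a\subseteq\bigcup T$.
By compactness $[x]$ is as required.
\end{proof}

No regularity of~$\cont$ was needed, since $x$ only had to lie outside~$Y$,
not above it.

\subsection{Back and forth}

The next argument is that of Avil\'es and Brech \cite{AB}.
We repeat it to make plain that it also works for singular~$\cont$.

\begin{proposition}\label{prop.unique}
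Any two tight algebras $B$ and~$C$ with
$\card B=\emcee(B)=\card C=\emcee(C)=\cont$ are isomorphic.
\end{proposition}

\begin{proof}
First let $g$ be an isomorphism between $\aleph_0$-ideal subalgebras
$A\subseteq B$ and $g[A]\subseteq C$ of size less than~$\cont$, and let
$b\in B$.
Take countable generating sets $S$ and~$T$ for $\dwn b\cap A$ and
$\dwn{(b')}\cap A$, and apply $\emcee(C)=\cont$ to $g[A]$, $g[S]$ and~$g[T]$.
We get $c\in C$ such that, for $a\in A$, we have $a\le b$ if and only if
$g(a)\le c$, and $a\le b'$ if and only if $g(a)\le c'$.
By Sikorski's criterion $g$~extends to an isomorphism of $\gen{A\cup\{b\}}$
onto $\gen{g[A]\cup\{c\}}$, and these algebras are again $\aleph_0$-ideal.
In the same way a prescribed element can be added to the range.

Now present $B$ and~$C$ by systems without edges, and let $h:B_Y\to C_W$ be an
isomorphism, where $Y$ and~$W$ are hereditary and of size less than~$\cont$.
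Extend $h$ by $\omega$~steps as above.
Whenever an element~$b$ is adjoined to the domain, choose a countable
hereditary~$Z$ with $b\in B_Z$ and schedule all $[x]$ with $x\in Z$ to be
adjoined at later steps; treat the range likewise.
The result is an isomorphism $B_{Y^+}\to C_{W^+}$, where $Y^+$ and~$W^+$ are
hereditary and exceed $Y$ and~$W$ by countable sets.
We can start with any prescribed element of~$B$ and any prescribed element
of~$C$.

Do this $\cont$ times, beginning with $Y=W=\emptyset$ and taking unions at
limits.
At stage $\alpha<\cont$ the hereditary sets have size at most
$\card\alpha+\aleph_0$, so the construction continues until both algebras are
exhausted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}, parts (1) and (2)]
Let $B$ be the algebra of the standard system without edges.
By Lemma~\ref{lemma.cub} it has an $\aleph_1$-cub of algebras~$B_Y$ with $Y$
hereditary.
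Every family of these generates an algebra of the same form, which is
$\aleph_0$-ideal by Lemma~\ref{lemma.cut}.
Together with Proposition~\ref{prop.mc} this shows that $B$~is
$\infty$-Parovi\v{c}enko, hence $n$-Parovi\v{c}enko for all~$n$.
Both uniqueness statements follow from Propositions~\ref{prop.tight}
and~\ref{prop.unique}.
\end{proof}

\section{Many rigid algebras}\label{sec.rigid}

In this section $n\in\omega$ is fixed, $\mu=\omega_{n+1}$ and
$\lambda=\omega_{n+2}$, and we assume that $\lambda\le\cont$.
We shall add edges to the standard system.
Throughout, $\rho$~ranges over the countable successor ordinals, $r$~over
$2^\omega$ and $w$~over $2^{<\omega}$.
A point~$x$ is \emph{free} if $D_x$, $U^0_x$ and~$U^1_x$ are all empty; there
are $\cont$~free points of each rank.

\subsection{Markers}

We first select the elements that isomorphisms will be forced to respect.
For each~$\rho$ choose distinct free points $t(\rho,k)$ $(k\in\omega)$ of
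rank~$\rho$.
Let $\langle(d_{\rho,r},\ell_{\rho,r}):r\in2^\omega\rangle$ enumerate
$\Fn(\rho\times\cont,2)\times\cont$, where $\Fn(I,2)$ is the set of finite
partial functions from~$I$ to~$2$.
Let $q_{\rho,r}$ be the function that extends $d_{\rho,r}$ by sending
$t(\rho,k)$ to~$r(k)$ for all~$k$.
Choose a point $m=m(\rho,r)$ of rank $\rho+1$ with
$$
D_m=\dom q_{\rho,r},\qquad
U^0_m=2^{D_m}\setminus\{q_{\rho,r}\},\qquad U^1_m=\emptyset.
$$
These points are the \emph{markers}, and $\ell(m)=\ell_{\rho,r}$ is the
\emph{label} of~$m$.
A solution with value~$1$ at $m(\rho,r)$ must extend~$q_{\rho,r}$.
Therefore, for fixed~$\rho$, the elements $[m(\rho,r)]$ are pairwise disjoint,
whatever the edges will be.

\subsection{Edges}

Choose pairwise disjoint stationary subsets $\Delta(\rho,w,\alpha)$ of
$\{\delta<\lambda:\cf\delta=\mu\}$, one for each $\rho$, $w$ and
$\alpha<\lambda$, such that $\min\Delta(\rho,w,\alpha)>\alpha$.
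For $\delta\in\Delta(\rho,w,\alpha)$ fix an injection
$$
\pi_\delta:[\mu]^{n+1}\to[\alpha,\delta)
$$
whose range is cofinal in~$\delta$ and has order type~$\mu$.
For $m=m(\rho,r)$ let $\Delta_m$ be the union of all $\Delta(\rho,w,\alpha)$
with $w\subseteq r$ and $\alpha<\lambda$.

For each marker $m=m(\rho,r)$ choose free points of rank~$\rho$,
$$
x(m,\gamma)\quad(\gamma<\lambda)\qquad\text{and}\qquad
y(m,\varepsilon,s)\quad(\varepsilon\in\Delta_m,\ s\in[\mu]^n),
$$
to be called \emph{vertices}.
Since $\lambda\le\cont$ we can make all vertices of all markers distinct from
each other and from the points $t(\rho,k)$.
For $\varepsilon\in\Delta_m$ and $u\in[\mu]^{n+1}$ define the edge
$$
e(m,\varepsilon,u)=\bigl\{m,\,x(m,\pi_\varepsilon(u))\bigr\}\cup
                   \bigl\{y(m,\varepsilon,s):s\in[u]^n\bigr\}.
$$
It consists of a marker, one $x$-vertex and $n+1$ many $y$-vertices.
Any two of its $n+2$ vertices determine $m$, $\varepsilon$ and~$u$, so
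\begin{equation}\label{eq.linear}
\text{two distinct vertices lie together in at most one edge.}
\end{equation}

For $\sigma\subseteq\cont$ let $\calE^\sigma$ consist of the edges
$e(m,\varepsilon,u)$ with $\ell(m)\in\sigma$.
We write $B^\sigma$, $B^\sigma_Y$ and $[x]^\sigma$ for the objects associated
with the standard system with these edges.

\begin{proposition}\label{prop.nfold}
Each $B^\sigma$ is $n$-Parovi\v{c}enko, and Cohen-Parovi\v{c}enko if $n\ge1$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop.mc} gives $\card{B^\sigma}=\emcee(B^\sigma)=\cont$.
Call a set \emph{full} if it is hereditary and includes every edge of which it
contains two vertices.
By~\eqref{eq.linear} and Lemma~\ref{lemma.cub} there is, for every infinite
$\kappa\le\cont$, a $\kappa$-cub of algebras $B^\sigma_Y$ with $Y$ full.
So it suffices to show that $B^\sigma_Y$ is $\aleph_0$-ideal when $Y$~is the
union of at most $n$ full sets.
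Let $Z$ be countable.
An edge in $\calE^\sigma(Y,Z)$ has at most $n$ vertices in~$Y$ and hence at
least two in~$Z$.
By~\eqref{eq.linear} there are only countably many such edges, and
Lemma~\ref{lemma.cut} applies.
\end{proof}

\begin{remark}
These cubs are closed under countable chains too.
So for $n\ge1$ the algebras $B^\sigma$ have the weak Freese-Nation property, by
the characterization of that property in~\cite{FKS}.
\end{remark}

The markers with a given label are dense.

\begin{lemma}\label{lemma.dense}
For every nonzero $a\in B^\sigma$ and every $\ell<\cont$ there is a marker~$m$
with label~$\ell$ such that $0<[m]^\sigma\le a$.
\end{lemma}

\begin{proof}
Take $p\in a$ and a finite $d\subseteq p$ such that every solution on~$X$ that
extends~$d$ belongs to~$a$.
Find $\rho$ and~$r$ with $(d_{\rho,r},\ell_{\rho,r})=(d,\ell)$ and let
$m=m(\rho,r)$; then $[m]^\sigma\le a$.
The function
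$\bigl(p\restr(\rho\times\cont)\bigr)\cup q_{\rho,r}\cup\{(m,1)\}$ has a
hereditary domain, and it is a solution: the points $t(\rho,k)$ lie in no edge,
and the vertices of the edges through~$m$ lie outside the domain.
So $[m]^\sigma\neq0$.
\end{proof}

\subsection{Isomorphisms}

We have seen that $n$~full sets do not notice the edges.
We now show that $n+1$ elementary substructures of decreasing sizes do notice
them, and can even tell to which marker they belong.

\begin{proposition}\label{prop.marker}
Let $h:B^\sigma\restr a\to B^\tau\restr b$ be an isomorphism and let $m$ be a
marker with $\ell(m)\in\sigma$ and $0<[m]^\sigma\le a$.
Then $\ell(m)\in\tau$ and $h([m]^\sigma)\le[m]^\tau$.
\end{proposition}

\begin{proof}
Let $m=m(\rho,r)$ and suppose that the conclusion fails.
Then there are a nonzero $\bar c\le h([m]^\sigma)$ and $w\subseteq r$ such that
\begin{equation}\label{eq.avoid}
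\bar c\wedge[\bar m]^\tau=0\quad\text{whenever $\bar m=m(\rho,\bar r)$,
$w\subseteq\bar r$ and $\ell(\bar m)\in\tau$.}
\end{equation}
Indeed, if $h([m]^\sigma)$ meets $[m(\rho,r_1)]^\tau$ for some $r_1\neq r$ then
let $\bar c$ be the meet of these two elements and take $w\subseteq r$ with
$w\not\subseteq r_1$.
Otherwise let $w=\emptyset$, and let $\bar c$ be $h([m]^\sigma)$ if
$\ell(m)\notin\tau$ and $h([m]^\sigma)\wedge([m]^\tau)'$ if $\ell(m)\in\tau$.

Put $c=h^{-1}(\bar c)$, so that $0<c\le[m]^\sigma$.
Fix a countable hereditary set~$Z_0$ with $c\in B^\sigma_{Z_0}$.
Fix $\alpha<\lambda$ larger than all $\gamma$ and~$\varepsilon$ that occur in
vertices $x(m,\gamma)$ and $y(m,\varepsilon,s)$ belonging to~$Z_0$.

All elementary substructures of~$H(\theta)$ below are to contain the two
systems, the indexed families chosen in this section, and $h$, $m$, $c$,
$\bar c$ and~$Z_0$.
By~\eqref{eq.linear} each of them meets $X$ in a full set, and if it contains a
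vertex then it contains the indices of that vertex.
First take $M_0$ of size~$\mu$ such that
$$
\delta=M_0\cap\lambda\in\Delta(\rho,w,\alpha).
$$
Note that $\mu\subseteq M_0$ and $\delta\in\Delta_m$.
Then choose $M_i$ and~$\xi_i$, for $i=1$, \dots,~$n$ in turn, such that
$$
\card{M_i}=\aleph_{n+1-i},\qquad
\omega_{n+1-i}\cup\{\delta,\xi_1,\dots,\xi_{i-1}\}\subseteq M_i,\qquad
\xi_i\in\omega_{n+2-i}\setminus M_i.
$$
For $1\le i,j\le n$ we have $\xi_i\in M_j$ if and only if $i\neq j$.
So the $\xi_i$ are distinct; they lie in $[\omega_1,\mu)$.
Put
$$
s=\{\xi_1,\dots,\xi_n\},\qquad y=y(m,\delta,s),\qquad
Y=X\cap(M_0\cup\dots\cup M_n).
$$
The set $Y$ is hereditary and includes~$Z_0$.
Also $y\notin Y$, because $\delta\notin M_0$ and $\xi_i\notin M_i$.

By elementarity $B^\sigma\cap M_i=B^\sigma_{X\cap M_i}$, so $B^\sigma_Y$ is
generated by the algebras $B^\sigma\cap M_i$; the same holds for~$\tau$.
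The homomorphism $v\mapsto h(v\wedge c)$ from $B^\sigma$ to
$B^\tau\restr\bar c$ belongs to each~$M_i$, as does
$v\mapsto h^{-1}(v\wedge\bar c)$.
Therefore $h$ maps $\dwn c\cap B^\sigma_Y$ onto $\dwn{\bar c}\cap B^\tau_Y$.
Let $z=c\wedge[y]^\sigma$.
Then $h$ maps
$$
I=\{v\in B^\sigma_Y:v\le c\wedge z'\}\quad\text{onto}\quad
J=\{v\in B^\tau_Y:v\le\bar c\wedge h(z)'\},
$$
and the following two claims contradict each other.

\begin{claim}
The ideal $J$ is countably generated.
\end{claim}

\begin{subproof}
Take a countable hereditary~$Z$ with $h(z)\in B^\tau_Z$, and a countable
elementary substructure $M_{n+1}$ that includes $Z\cup\{\delta\}$.
Observe that now $\omega_n\cup\{\delta\}\subseteq M_1$, even if $n=0$.
Only countably many edges are contained in~$M_{n+1}$; let
$e=e(\bar m,\varepsilon,u)$ be any other member of $\calE^\tau(Y,Z)$.

The $n+2$ vertices of~$e$ are covered by $M_0$, \dots,~$M_{n+1}$.
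None of these structures includes~$e$, so none contains two of its vertices.
Hence each contains exactly one, and different structures contain different
vertices.
In particular $\bar m\in M_0\cap M_1$.

If $\varepsilon$ were in~$M_0$ then $e\subseteq M_0$, because $u\in M_0$.
So $\varepsilon\ge\delta$, and the vertex in~$M_0$ is the $x$-vertex, which
gives $\pi_\varepsilon(u)<\delta$.
The vertex in~$M_1$ is then a $y$-vertex, so $\varepsilon\in M_1$.
Suppose that $\varepsilon>\delta$.
Then $\{u^*\in[\mu]^{n+1}:\pi_\varepsilon(u^*)<\delta\}$ has size at
most~$\aleph_n$ and belongs to~$M_1$, so it is a subset of~$M_1$.
This gives $u\in M_1$ and hence $e\subseteq M_1$, which is not so.

We conclude that $\varepsilon=\delta$.
Thus $\delta\in\Delta_{\bar m}$, which means that $\bar m=m(\rho,\bar r)$ for
some $\bar r\supseteq w$.
By~\eqref{eq.avoid} we have $\bar c\wedge[\bar m]^\tau=0$.
As $\bar m\in e\cap Y$, Lemma~\ref{lemma.cut} applies.
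\end{subproof}

\begin{claim}
The ideal $I$ is not countably generated.
\end{claim}

\begin{subproof}
For $\eta<\omega_1$ let $F_\eta=e(m,\delta,s\cup\{\eta\})\setminus\{m,y\}$.
These sets are pairwise disjoint.
They are subsets of~$Y$: the $x$-vertex belongs to~$M_0$, and the $y$-vertex
indexed by $(s\setminus\{\xi_i\})\cup\{\eta\}$ belongs to~$M_i$.
Because $c\le[m]^\sigma$ and $F_\eta\cup\{m,y\}\in\calE^\sigma$, the element
$v_\eta=c\wedge\bigwedge_{x\in F_\eta}[x]^\sigma$ belongs to~$I$.

Suppose that $I$ is countably generated.
Then there is a countable hereditary set~$Z$, with $Z_0\subseteq Z\subseteq Y$,
such that $I\cap B^\sigma_Z$ is cofinal in~$I$.
Choose $\eta$ with $F_\eta\cap Z=\emptyset$, and $v\in I\cap B^\sigma_Z$ with
$v_\eta\le v$.
Apply Lemma~\ref{lemma.extend} to a solution on~$Z_0$ that belongs to~$c$.
This yields a solution~$q$ on~$Z$ that belongs to~$c$ and is zero at all
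vertices in $Z\setminus Z_0$.
We extend $q$ in two ways; as vertices are free, only the edges need checking.

First give $y$ the value~$1$.
The $x$-vertex of an edge through~$y$ has the form $x(m,\pi_\delta(u))$, and
$\pi_\delta(u)\ge\alpha$.
If the edge is contained in $Z\cup\{y\}$ then this vertex lies in
$Z\setminus Z_0$ and has value~$0$.
So we have a solution on $Z\cup\{y\}$, and $q$ has an extension $p_1\in z$.

Next, starting from $q$ again, give all points of~$F_\eta$ the value~$1$.
An edge that meets~$F_\eta$ has the form $e(m,\varepsilon,u)$ with
$\varepsilon>\alpha$, since either $\varepsilon=\delta$ or
$\varepsilon>\pi_\varepsilon(u)=\pi_\delta(s\cup\{\eta\})\ge\alpha$.
So its $n+1$ many $y$-vertices lie outside~$Z_0$, while $F_\eta$ has only $n$
many $y$-vertices.
If the edge is contained in $Z\cup F_\eta$ it therefore has a vertex in
$Z\setminus Z_0$.
Again we have a solution, and $q$ has an extension $p_2\in v_\eta$.

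Now $p_2\in v$, and $p_1$ agrees with~$p_2$ on~$Z$, so $p_1\in v\wedge z$.
This is impossible, as $v\in I$.
\end{subproof}

This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}, part (3)]
Take a family of $2^\cont$ nonempty subsets of~$\cont$ none of which includes
another; the graphs of the functions from~$\cont$ to~$2$, transferred
to~$\cont$ by a bijection, will do.
By Proposition~\ref{prop.nfold} the corresponding algebras are of the right
kind.

If $B^\sigma$ and $B^\tau$ are isomorphic then Lemma~\ref{lemma.dense} and
Proposition~\ref{prop.marker} show that $\sigma\subseteq\tau$, so
$\sigma=\tau$.
If $h$ is an automorphism of~$B^\sigma$ other than the identity then there is a
nonzero~$a$ with $a\wedge h(a)=0$.
Take a marker~$m$ with $\ell(m)\in\sigma$ and $0<[m]^\sigma\le a$.
Proposition~\ref{prop.marker} gives $0<h([m]^\sigma)\le a\wedge h(a)$, which is
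absurd.
\end{proof}

\begin{remark}
The same two results show more.
For $\sigma$ and~$\tau$ in our family and nonzero $a$ and~$b$, the algebras
$B^\sigma\restr a$ and $B^\tau\restr b$ are isomorphic only if $\sigma=\tau$
and $a=b$.
So among all nonempty clopen subsets of these $2^\cont$ Stone spaces no two are
homeomorphic.
\end{remark}

\section{$\Pomfin$ in arbitrary Cohen extensions}\label{sec.cohen}

When $\cont>\aleph_2$ the algebra $\Pomfin$ is not tight \cite{Ge,AB}, so it
is not the algebra of Theorem~\ref{thm.main}\,(1), and isomorphisms
with~$\Pomfin$ have to come from another source.
In Cohen extensions they can be read off from the forcing itself.

In this section $V$ is any model of~$\ZFC$, $\kappa$~is an infinite cardinal,
$\PP=\Fn(\kappa\times\omega,2)$ and $G$~is $\PP$-generic over~$V$.
Posets have a largest element~$1$, and $\RO(Q)$ is the regular open algebra
of~$Q$.
We write $\prod_kC_k/\fin$ for the product of the algebras~$C_k$ modulo the
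ideal of sequences that are eventually zero.
If every $C_k$ has two elements this is~$\Pomfin$.

\subsection{Isomorphisms from the ground model}

Let $Q\in V$ be a poset.
Since $\PP\times Q$ is dense in the two-step iteration, the elements~$a$ of
$\RO(\PP\times Q)^V$ correspond to the $\PP$-names for elements of~$\RO(Q)$.
The value $a[G]$ is the supremum of those~$q$ for which $(p,q)\le a$ for some
$p\in G$.
The map $a\mapsto a[G]$ is a homomorphism onto $\RO(Q)^{V[G]}$, and
$p$~forces $a[G]=0$ if and only if $(p,1)\wedge a=0$.

An isomorphism of such algebras will usually move the generic filter.
The point is that a sequence of isomorphisms need only respect it in the limit.

\begin{lemma}\label{lemma.limit}
In $V$, let $\varphi_k:\RO(\PP\times Q_k)\to\RO(\PP\times R_k)$ $(k\in\omega)$
be a sequence of isomorphisms such that for each $p\in\PP$ we have
$\varphi_k(p,1)=(p,1)$ for all but finitely many~$k$.
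Then in~$V[G]$ the assignment
$\langle a_k[G]\rangle_k\mapsto\langle\varphi_k(a_k)[G]\rangle_k$, for
$\langle a_k\rangle_k\in V$, induces an isomorphism of $\prod_k\RO(Q_k)/\fin$
onto $\prod_k\RO(R_k)/\fin$.
\end{lemma}

\begin{proof}
Every element of $\prod_k\RO(Q_k)$ in~$V[G]$ has a name, so it is of the form
$\langle a_k[G]\rangle_k$ with $\langle a_k\rangle_k\in V$.
It is eventually zero if and only if there are $p\in G$ and $k_0$ such that
$(p,1)\wedge a_k=0$ for all $k\ge k_0$.
Thus $\prod_k\RO(Q_k)/\fin$ is the quotient of
$\bigl(\prod_k\RO(\PP\times Q_k)\bigr)^V$ by the ideal of the sequences with
this last property, and likewise for the~$R_k$.
By assumption the product of the~$\varphi_k$ maps the one ideal onto the other.
\end{proof}

\subsection{Quotients of Cohen algebras}

By a \emph{Cohen algebra of weight at most~$\kappa$} we mean the product of a
nonempty countable family of algebras $\RO(\Fn(\nu,2))$ with $\nu\le\kappa$.
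Finite $\nu$ are allowed, so $\Pom$ is an example.

\begin{theorem}\label{thm.quotients}
Let $\kappa$ be uncountable.
In $V[G]$ an algebra is isomorphic to~$\Pomfin$ if and only if it is isomorphic
to a quotient~$C/I$, where $C$~is a Cohen algebra of weight at most~$\kappa$
and $I$~is a countably generated proper dense ideal of~$C$.
\end{theorem}

\begin{proof}
One direction is witnessed by $\Pom$ and~$\fin$.
For the other, note that $I$~is generated by an infinite partition of unity
$\{c_k:k\in\omega\}$, so that $C/I$ is isomorphic to
$\prod_k(C\restr c_k)/\fin$.
Each $c_k$ is the join of a countable antichain of conditions from the factors
of~$C$.
Hence $C\restr c_k$ is isomorphic to~$\RO(Q_k)$, where $Q_k$~is a disjoint sum
of countably many posets $\Fn(\nu_{k,j},2)$, with $\nu_{k,j}\le\kappa$, to
which a largest element is added.
The countable array of cardinals~$\nu_{k,j}$ lies in the extension of~$V$ by
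countably many of the Cohen reals, and $V[G]$ is an extension of that model by
a copy of~$\PP$.
So we may assume that $\langle Q_k\rangle_k\in V$.

Work in~$V$ and factor $\PP$ as $\PP_k\times\PP^k$, where
$\PP_k=\Fn(\kappa\times k,2)$ and
$\PP^k=\Fn(\kappa\times(\omega\setminus k),2)$.
The poset $\PP^k\times Q_k$ has a dense subset that is a disjoint sum of
countably many copies of~$\PP$.
So has~$\PP^k$, with the same number of copies, because it has maximal
antichains of every nonzero countable size.
Let $f_k$ be an isomorphism between these two dense sets.
The product of the identity of~$\PP_k$ with~$f_k$ induces an isomorphism
$\varphi_k:\RO(\PP\times Q_k)\to\RO(\PP)$ such that $\varphi_k(p,1)=p$ for all
$p\in\PP_k$.
Every condition belongs to~$\PP_k$ for all large~$k$, so
Lemma~\ref{lemma.limit} applies, with one-point posets~$R_k$.
\end{proof}

Let $E(2^\nu)$ be the absolute of the Cantor cube~$2^\nu$.
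For the $\aleph_2$-Cohen model the following consequences of the theorem can be
obtained from the uniqueness theorem, as in \cite[Sections 5 and~6]{DH}.

\begin{corollary}
Let $\kappa$ be uncountable.
In $V[G]$ the \v{C}ech-Stone remainder of $\omega\times E(2^\nu)$ is
homeomorphic to~$\Nstar$ for every $\nu\le\kappa$, and so is every nonempty
zero-set of\/~$\Nstar$.
\end{corollary}

\begin{proof}
The clopen algebra of the remainder is $\prod_k\RO(\Fn(\nu,2))/\fin$.
That of a nonempty zero-set is $\Pom/I$ for a countably generated proper
ideal~$I$ that includes~$\fin$.
\end{proof}

\subsection{Automorphisms}

An automorphism of $\Pomfin$ is \emph{trivial} if it is induced by a bijection
between cofinite subsets of~$\N$.

\begin{theorem}\label{thm.autos}
In $V[G]$ the algebra $\Pomfin$ has at least $2^\kappa$ nontrivial
automorphisms.
In particular there is a nontrivial automorphism in every extension by one
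Cohen real.
\end{theorem}

\begin{proof}
For $\alpha<\kappa$ let $g_\alpha=\{k:(\bigcup G)(\alpha,k)=1\}$.
Given $A\subseteq\kappa$ in~$V$, let $\varphi_k$ be the automorphism of~$\PP$
that interchanges the values $0$ and~$1$ at the coordinates $(\alpha,k)$ with
$\alpha\in A$.
Each condition is fixed by all but finitely many~$\varphi_k$, so
Lemma~\ref{lemma.limit} yields an automorphism~$\Phi_A$ of~$\Pomfin$.
It fixes the class of every set from~$V$.
It sends the class of~$g_\alpha$ to its complement if $\alpha\in A$ and to
itself otherwise.
So the $\Phi_A$ are distinct, and there are $2^\kappa$ of them, as $\PP$ does
not change the value of~$2^\kappa$.

Let $\alpha\in A$ and suppose that a bijection~$f$ between cofinite sets
induces~$\Phi_A$.
Then $f[g_\alpha]=^*\N\setminus g_\alpha$, so $f$~has only finitely many fixed
points.
Choose infinitely many disjoint two-element sets of the form $\{k,f(k)\}$.
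The sets $a\subseteq\N$ that contain~$k$ and omit~$f(k)$ for infinitely many of
these~$k$ form a comeagre family.
It is well known that $\Pom\cap V$ is not meagre in a Cohen extension, so one
such~$a$ belongs to~$V$.
But then $f[a]\neq^*a$, although $\Phi_A$ fixes the class of~$a$.
\end{proof}

These automorphisms are the identity on the ground model.
Our argument does not address the extension of arbitrary ground-model
automorphisms, which is the subject of~\cite{BD}.

\section{Problems}

\subsection{Internal properties of $\Pomfin$}

In the $\aleph_3$-Cohen model $\Pomfin$ is $1$-Parovi\v{c}enko
\cite{DH}, as are $2^\cont$ other algebras.
By Proposition~\ref{prop.tight} and Geschke's theorem it is not
$2$-Parovi\v{c}enko.
Theorem~\ref{thm.quotients} identifies it, but only by reference to a complete
algebra that maps onto it.

\begin{question}
Can $\Pomfin$ be characterized, in the $\aleph_3$-Cohen model, by describing
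the uncountably generated ideals $\dwn b\cap\gen{A_0\cup A_1}$ that arise from
pairs of members of a cub?
\end{question}

\subsection{Homogeneous algebras}

Our method tells algebras apart by making all their relative algebras
different, whereas all nontrivial relative algebras of~$\Pomfin$ are
isomorphic.

\begin{question}
If $\cont>\aleph_{n+1}$, are there always $2^\cont$ pairwise non-isomorphic
homogeneous $n$-Parovi\v{c}enko algebras?
\end{question}

\end{document}
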